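\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathbb I}
\newcommand{\A}{\mathbb A}
\newcommand{\Si}{\mathcal S}
\newcommand{\ibf}{\mathbf i}
\newcommand{\jbf}{\mathbf j}
\newcommand{\wurz}{\varnothing}
\newcommand{\tet}{\theta}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm d}

\begin{document}

\title{Endogeny and almost sure uniqueness\\ for frozen percolation on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
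\maketitle

\begin{abstract}\noindent
R\'ath, Swart, and Sz\H oke showed that frozen percolation on the Marked Binary Branching Tree, with freezing allowed only at the times $\tet^n$, is endogenous precisely when $\tet\leq\tet^\ast\approx0.636$. We extend their theorem in three directions. First, we remove the assumption of scale invariance. When the law of the burning times is lacunary, endogeny is equivalent to the divergence of an explicit series, and when this law has a nonatomic part, endogeny fails. Second, we prove that Aldous' frozen percolation is nonendogenous on regular trees of every degree $n\geq3$ and on all oriented supercritical Galton--Watson trees. Third, we show that the model with freezing times $\tet^n$ has a second phase transition: solutions are almost surely unique if and only if $\tet<1/2$. In particular, endogeny does not imply almost sure uniqueness. We also prove that the bivariate equation has at most one nondiagonal scale invariant solution.
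\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

In frozen percolation, the edges of a graph try to open at independent uniform times, and an attempt fails if an endpoint of the edge already lies in an infinite open cluster. Aldous \cite{Ald00} constructed such a process on the 3-regular tree and asked whether it is a function of the activation times, a property now called endogeny \cite{AB05}. R\'ath, Swart, and Terpai \cite{RST19} proved that it is not. R\'ath, Swart, and Sz\H oke \cite{RSS22} then allowed freezing only at times in a set $\Xi$. For $\Xi_\tet:=\{\tet^n:n\geq0\}$ on the Marked Binary Branching Tree (MBBT), their main theorem says that endogeny holds if and only if $\tet\leq\tet^\ast$, for an explicit $\tet^\ast\in(\frac12,1)$.

Both proofs use an exact scaling relation to reduce the problem to a function of one variable. They do not apply to other sets $\Xi$, or to regular trees of degree greater than three, and \cite{RSS22} records both cases as open. That paper also asks whether endogeny implies almost sure uniqueness among \emph{all} solutions, conjectures that almost sure uniqueness holds for $\tet<\frac12$, and conjectures the number of scale invariant solutions of the bivariate equation. We know of no later progress on these problems.

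In the present paper we decide endogeny for large classes of sets $\Xi$ without any scaling relation, and we settle the other four problems. For the sets $\Xi_\tet$, there turn out to be three regimes:
\begin{center}
\begin{tabular}{l|ccc}
&$0<\tet<\frac12$&$\frac12\leq\tet\leq\tet^\ast$&$\tet^\ast<\tet<1$\\[2pt]\hline
endogenous&yes&yes&no\\
almost surely unique&yes&no&no
\end{tabular}
\end{center}
The first row, and hence the last entry of the second row, is due to \cite{RSS22}.

\subsection{Frozen percolation on the MBBT}\label{S:model}

We adopt the notation of \cite{RSS22}. The binary tree $\T$ consists of the finite words over $\{1,2\}$ and has root $\wurz$. Its points carry independent marks $\omega_\ibf=(\tau_\ibf,\kappa_\ibf)$, uniform on $[0,1]\times\{1,2\}$. We put $\Omega_\ibf:=(\omega_{\ibf\jbf})_{\jbf\in\T}$ and $\Omega:=\Omega_\wurz$. Points with $\kappa_\ibf=1$ are \emph{internal} and form the set $\I$. The others are \emph{branching points}. A \emph{ray} is an infinite path in which each point $\ibf$ is followed by some $\ibf j$ with $j\leq\kappa_\ibf$. The set $\T^t$ consists of the branching points and the internal points with $\tau_\ibf\leq t$. By \cite[Lemma~8]{RST19}, it contains a ray from $\wurz$ with probability $t$.

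Let $\Xi\subset(0,1]$ be relatively closed. For $\A\subset\I$ and a family $L=(L_\ibf)_{\ibf\in\T}$ with values in $[0,1]\cup\{\infty\}$, set
\[
Y_\ibf[\A]:=\inf\{t\in\Xi:\T^t\setminus\A\text{ contains a ray from }\ibf\},
\qquad
\F[L]:=\{\ibf\in\I:L_{\ibf1}\leq\tau_\ibf\},
\]
with $\inf\emptyset:=\infty$. The \emph{frozen percolation equation} can be written as
\begin{equation}\label{froz}
\F=\F\big[Y[\F]\big].
\end{equation}
The \emph{burning times} $Y_\ibf=Y_\ibf[\F]$ of any solution satisfy
\begin{equation}\label{rec}
Y_\ibf=\begin{cases}\Phi[\tau_\ibf](Y_{\ibf1})&\text{if }\kappa_\ibf=1,\\ Y_{\ibf1}\wedge Y_{\ibf2}&\text{if }\kappa_\ibf=2,\end{cases}
\qquad\text{where}\quad
\Phi[\tau](y):=\begin{cases}y&\text{if }y>\tau,\\ \infty&\text{if }y\leq\tau.\end{cases}
\end{equation}

A family $(\omega_\ibf,Y_\ibf)_{\ibf\in\T}$ that satisfies (\ref{rec}) is a \emph{Recursive Tree Process} (RTP) with marginal $\rho$ if the $Y_\ibf$ in each generation are i.i.d.\ with law $\rho$ and independent of the marks in earlier generations. The law of an RTP is determined by $\rho$. An RTP is \emph{endogenous} if $Y_\wurz$ is a.s.\ a measurable function of $\Omega$. We use two known facts.

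\begin{itemize}
\item \cite[Thm~1, Lemma~5]{RSS22}. Equation (\ref{froz}) has a solution whose burning times form an RTP. Its marginal $\rho_\Xi$ is the unique law on $\Xi\cup\{\infty\}$ for which $F(t):=\rho_\Xi([0,t])$ satisfies
\begin{equation}\label{RDE}
F(t)^2=\int_{[0,t]}s\,\rho_\Xi(\di s)\quad(0\leq t\leq1),\qquad F(t)\geq\tfrac12t\quad(t\in\Xi).
\end{equation}
We call $\Xi$ \emph{endogenous} if this RTP is.
\item \cite{MSS18}, see \cite[Subsection~1.5]{RSS22}. If $Y,Y'$ are copies of $Y_\wurz$ that are conditionally independent given $\Omega$, then their joint law solves the \emph{bivariate RDE} (Recursive Distributional Equation). This means that it is preserved when (\ref{rec}) is applied to both coordinates with the same mark. Endogeny is equivalent to $Y=Y'$ a.s.
\end{itemize}

By a \emph{null sequence} we mean a set $\Xi=\{t_0,t_1,\ldots\}\subset(0,1]$ with $t_k$ strictly decreasing to $0$. For such a set, (\ref{RDE}) shows that $F_k:=F(t_k)$ satisfies
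\begin{equation}\label{Fk}
F_k=F_{k+1}\vee(t_k-F_{k+1}),\qquad \tfrac12t_k\leq F_k\leq t_k.
\end{equation}
Finally, by \cite[Lemma~8]{RSS22}, the function
\[
g(\tet):=2(1+\tet)-(1-\tet^2)\sum_{l\geq0}\frac{\tet^{2l}}{2/(1+\tet)-\tet^l}\qquad(0<\tet<1)
\]
is strictly decreasing and vanishes at a point $\tet^\ast\in(\frac12,1)$.

\subsection{Endogeny}

Our first theorem is an exact criterion for burning times with a lacunary law.

\begin{theorem}[Series criterion]\label{T:series}
Assume that the restriction of $\rho_\Xi$ to $(0,1]$ is $\sum_{k\geq0}p_k\delta_{t_k}$, where $t_k$ strictly decreases to $0$ and $\inf_kp_k/t_k>0$. Define
\[
K_{kj}:=\frac{2p_k(t_k-t_j)}{(t_k-t_j)^2-p_k^2}\quad(k<j),\qquad
\Gamma_0:=1,\qquad\Gamma_n:=\sum_{k<n}\Gamma_kK_{kn}\quad(n\geq1).
\]
Then $\Xi$ is endogenous if and only if $\displaystyle\sum_{n\geq0}\frac1{t_n^2\,\Gamma_n}=\infty$.
\end{theorem}

The second theorem covers the opposite situation, in which the burning times are dense to the right of some point.

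\begin{theorem}[Dense burning times]\label{T:dense}
Assume that $F(t)=\frac12t+o(t-t_\ast)$ as $t\downarrow t_\ast$, for some $t_\ast\in[0,1)$. Then $\Xi$ is not endogenous. In particular, if $\Xi$ is endogenous, then $\rho_\Xi$ is purely atomic.
\end{theorem}

These two theorems contain the main theorem of \cite{RSS22}, and they show that its threshold does not depend on scale invariance.

\begin{corollary}[Converging ratios]\label{C:ratio}
Let $\Xi$ be a null sequence with $t_{k+1}/t_k\to\tet\in[0,1]$. Then $\Xi$ is endogenous if $\tet<\tet^\ast$ and nonendogenous if $\tet>\tet^\ast$. The set $\Xi_{\tet^\ast}$ is endogenous.
\end{corollary}

Call the law of a pair $(Y,Y')$ \emph{scale invariant} if $\P[Y\leq\tet s,\,Y'>\tet t]=\tet\,\P[Y\leq s,\,Y'>t]$ for $0\leq s\leq t\leq1$. All measures in the space $\mathcal M^{(2)}_\tet$ of \cite{RSS22} have this property.

\begin{theorem}[Uniqueness of the nondiagonal solution]\label{T:scale}
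For $0<\tet<1$, the bivariate RDE has at most one symmetric scale invariant solution with marginals $\rho_{\Xi_\tet}$ that is not concentrated on the diagonal.
\end{theorem}

For $\tet>\tet^\ast$, the law of two conditionally independent copies is such a solution \cite[Lemma~13]{RSS22}. Theorem~\ref{T:scale} therefore proves \cite[Conjecture~15]{RSS22}, whose case $\tet=1$ was known from \cite{RST19}.

\subsection{Trees of higher degree}\label{S:GW}

We now allow freezing at all times and change the tree. Consider an offspring law on $\{0,1,\ldots\}$ with generating function $\phi$ and mean $\bar\kappa\in(1,\infty]$. Let $\omega_\ibf$ consist of the number $\kappa_\ibf$ of children of $\ibf$ and the uniform activation times $\tau_{\ibf j}$ of the edges leading to them. The recursion becomes
\begin{equation}\label{recGW}
Y_\ibf=\min_{j\leq\kappa_\ibf}\Phi[\tau_{\ibf j}](Y_{\ibf j})\qquad(\min\emptyset:=\infty).
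\end{equation}
Put $A(h):=1-\phi^{-1}(1-h)$. On $(0,1-\phi(0))$ this function is smooth with $A''>0$, and $A'$ increases from $1/\bar\kappa$ to $1/\phi'(0)>1$. We define a law $\rho$ on $(0,1]\cup\{\infty\}$ through its distribution function by
\begin{equation}\label{FGW}
F(t)=0\quad(t\leq1/\bar\kappa),\qquad A'(F(t))=t\quad(1/\bar\kappa<t\leq1).
\end{equation}
If $Y$ has law $\rho$, then $\P[\Phi[\tau](Y)\leq t]=\int_0^ts\,\di F(s)=A(F(t))$. Hence (\ref{recGW}) preserves $\rho$, and there is an RTP with this marginal. Lemma~\ref{L:perc} below confirms that it describes oriented frozen percolation. For $\phi(x)=x^2$ it is the process of \cite{Ald00}.

\begin{theorem}[Nonendogeny in all degrees]\label{T:trees}\leavevmode
\begin{enumerate}
\item The RTP given by (\ref{recGW}) and (\ref{FGW}) is nonendogenous.
\item Let $n\geq3$ and let $\tau=(\tau_e)$ be i.i.d.\ uniform times on the edges of the $n$-regular tree. Aldous' construction yields an edge set $\F$ such that the law of $(\tau,\F)$ is automorphism invariant, and $e\in\F$ if and only if an endpoint of $e$ lies in an infinite cluster of $\{e'\notin\F\cup\{e\}:\tau_{e'}\leq\tau_e\}$. This set is not a measurable function of $\tau$.
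\end{enumerate}
\end{theorem}

In particular, two copies of $\F$ that are conditionally independent given $\tau$ differ with positive probability, so almost sure uniqueness fails on every such tree. The case $n=3$ is the main result of \cite{RST19}.

\subsection{Almost sure uniqueness}

We return to the MBBT and count all solutions of (\ref{froz}), without any assumption of stationarity or independence.

\begin{theorem}[Almost sure uniqueness]\label{T:as}
Let $\Xi$ be a null sequence.
\begin{enumerate}
\item If $\limsup_kt_{k+1}/t_k<\frac12$, then for a.e.\ $\Omega$, equation (\ref{froz}) has exactly one solution.
\item If $t_{k+1}/t_k\geq\frac12$ for all large $k$, then for a.e.\ $\Omega$ it has more than one solution. If this inequality holds for all $k$, then $Y_\wurz=\infty$ and every value $Y_\wurz=t\in\Xi$ with $t\geq Y_\wurz[\emptyset]$ are attained by solutions.
\end{enumerate}
\end{theorem}

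The solutions that we construct for part (ii) are measurable functions of $\Omega$. Taking $\Xi=\Xi_\tet$ with $\frac12\leq\tet\leq\tet^\ast$, we obtain a negative answer to \cite[Question~1]{RSS22}. Part (i) proves the uniqueness conjecture of \cite[Subsection~1.4]{RSS22}. That conjecture was also stated in the following stronger form.

\begin{proposition}[Convergence of the iteration]\label{P:iter}
Let $\Xi=\Xi_\tet$ with $\tet<\frac12$. Put $\F_0:=\emptyset$ and $\F_k:=\F[Y[\F_{k-1}]]$. Then $\bigcup_l\F_{2l}=\bigcap_l\F_{2l+1}$ a.s.
\end{proposition}

\subsection{Methods and related work}

Section~\ref{S:biv} rests on bivariate uniqueness \cite{AB05,MSS18}. We rewrite the bivariate RDE, versions of which appear in \cite{RST19,RSS22}, as an evolution in the time variable. To disprove endogeny we do not construct a nondiagonal solution. Instead we perturb the activation times in a short interval and show that the effect does not vanish with the length of the interval.

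The kernel $K$ comes from linearising around the diagonal. For finite state spaces, Warren \cite{War05} related endogeny to such a linearisation, and Johnson, Podder, and Skerman \cite{JPS20} gave a related criterion in terms of a pivot tree. These results do not decide our problem, since finite sets $\Xi$ are always endogenous. The passage from a nonlinear recursion to a series of resistances is in the spirit of Pemantle and Peres \cite{PP10}.

In Section~\ref{S:as} we study the smallest and largest possible burning times. The iteration $\F_k$, and the observation that $\F_2=\emptyset$ exactly when $\tet\geq\frac12$, come from \cite{RSS22}. Lemma~\ref{L:GW} is a variant of \cite[Prop.~39]{RST19}.

We do not classify all closed sets $\Xi$. Endogeny remains undecided for general purely atomic laws that satisfy the hypothesis of neither Theorem~\ref{T:series} nor Theorem~\ref{T:dense}.

\section{The bivariate RDE}\label{S:biv}

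\subsection{Main lemmas}

In this subsection and the next, we treat the MBBT and the Galton--Watson model together. For the MBBT we set $\rho:=\rho_\Xi$ and $A(h):=h^2$. In both models $A$ is convex, and by (\ref{RDE}) and (\ref{FGW}),
\begin{equation}\label{supp}
t\leq A'(F(t))\qquad\text{for all }t\in(0,1]\cap\operatorname{supp}(\rho).
\end{equation}

Let $J=(t_\ast,b)\subset(0,1)$. For $\tau\in[0,1]$, put $\tau':=t_\ast+b-\tau$ if $\tau\in J$ and $\tau':=\tau$ otherwise. We allow $J=\emptyset$, in which case $b:=0$.

\begin{definition}[$J$-pairs]
An exchangeable pair $(Y,Y')$ with marginals $\rho$ is a \emph{$J$-pair} if, with $\tau$ uniform and independent of the pair,
\begin{equation}\label{pair}
\P\big[\Phi[\tau](Y)\leq s\text{ or }\Phi[\tau'](Y')\leq t\big]=A\big(\P[Y\leq s\text{ or }Y'\leq t]\big)\qquad(s,t\in[0,1]).
\end{equation}
For a $J$-pair, we write
\[
v(s,t):=\P[Y\leq s,\ Y'>t],\qquad G(s):=\P[\tau<Y\leq s,\ Y'\leq\tau'].
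\]
\end{definition}

\begin{lemma}[Construction of pairs]\label{L:pairs}\leavevmode
\begin{enumerate}
\item Each symmetric solution of the bivariate RDE with marginals $\rho$ is the law of an $\emptyset$-pair.
\item If the RTP is endogenous, then for each $J=(t_\ast,b)$ there is a $J$-pair with $G(t_\ast)=0$. These pairs can be chosen so that, for each fixed $t$, $v(t,t)\to0$ as $|J|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the law of $(Y,Y')$ is preserved by the recursion, when the first coordinate uses the activation times and the second uses their images under $\tau\mapsto\tau'$. Let $\tilde H$ and $H$ denote the probabilities on the left and right of (\ref{pair}). Then $H=\frac12\tilde H+\frac12(2H-H^2)$ for the MBBT, and $1-H=\phi(1-\tilde H)$ for the Galton--Watson tree. In both cases $\tilde H=A(H)$. This proves (i).

For (ii), write $Y_\ibf=f(\Omega_\ibf)$. Obtain $\Omega'$ from $\Omega$ by applying $\tau\mapsto\tau'$ to every activation time, and put $Y'_\ibf:=f(\Omega'_\ibf)$. The map $\tau\mapsto\tau'$ is a measure preserving involution. So $(Y_\wurz,Y'_\wurz)$ is exchangeable, and by the first paragraph it is a $J$-pair.

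Each activation time changes with probability at most $|J|$. Approximating $\{f\leq t\}$ by events that depend on finitely many of the underlying random variables, we get $v(t,t)\to0$.

Finally, let $\psi(y):=y$ for $y\leq t_\ast$ and $\psi(y):=\infty$ otherwise. The map $\psi$ commutes with minima, and
\[
\psi\circ\Phi[\tau']=\Phi[\tau]\circ\psi=\psi\circ\Phi[\tau].
\]
Hence $(\omega_\ibf,\psi(Y_\ibf))_\ibf$ and $(\omega_\ibf,\psi(Y'_\ibf))_\ibf$ are RTPs with the same marginal, and thus the same law. Since $\psi(Y_\wurz)=\psi(f(\Omega))$, it follows that also $\psi(Y'_\wurz)=\psi(f(\Omega))$ a.s. So on $\{\tau<Y\leq t_\ast\}$ we have $Y'=Y>\tau=\tau'$, which gives $G(t_\ast)=0$.
\end{proof}

\begin{lemma}[Evolution equation]\label{L:evol}
For each $J$-pair and $0\leq s\leq t\leq1$,
\begin{equation}\label{evol}
A\big(F(t)+v(s,t)\big)-A\big(F(t)\big)-\E[Y;\,Y\leq s,\,Y'>t]\leq G(s),
\end{equation}
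with equality if $t\geq b$. Moreover,
\begin{equation}\label{incr}
G(t)-G(s)=\E\big[(Y-Y')_+;\,s<Y\leq t\big]\qquad(b\leq s\leq t\leq1).
\end{equation}
\end{lemma}

\begin{proof}
Subtracting from (\ref{pair}) the same formula with $s=0$, we find
\[
\P\big[\Phi[\tau](Y)\leq s,\ \Phi[\tau'](Y')>t\big]=A\big(F(t)+v(s,t)\big)-A\big(F(t)\big).
\]
The event on the left is the disjoint union of $\{\tau<Y\leq s,\,Y'>t\}$ and $\{\tau<Y\leq s,\,Y'\leq\tau'\wedge t\}$. The probability of the first is the expectation in (\ref{evol}). The probability of the second is at most $G(s)$. It equals $G(s)$ when $t\geq b$, because then $\tau<s$ implies $\tau'\leq t$.

If $Y>b$, then $\tau<Y$ is equivalent to $\tau'<Y$. Since $\tau'$ is uniform, (\ref{incr}) follows.
\end{proof}

\subsection{Dense burning times}

We prove the following statement, and then deduce Theorem~\ref{T:dense} and Theorem~\ref{T:trees}(i).

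\begin{proposition}[Instability]\label{P:dense}
Assume that for some $t_\ast\in[0,1)$, the function $A$ is $C^2$ with $A''>0$ on an interval $[F(t_\ast),F(t_\ast)+2h_0]$ with $h_0>0$, and that $A'(F(t))=t+o(t-t_\ast)$ as $t\downarrow t_\ast$. Then the RTP is nonendogenous.
\end{proposition}

\begin{proof}
Suppose that it is endogenous. Let $0<\lambda\leq A''\leq\Lambda$ on the given interval, and put
\[
C:=3+\Lambda\sqrt{8/\lambda},\qquad\delta:=e^{-8}/(2C).
\]
Choose $x_0\in(0,1-t_\ast)$ such that $F(t_\ast+x_0)\leq F(t_\ast)+h_0$ and
\begin{equation}\label{close}
|A'(F(t))-t|\leq\delta(t-t_\ast)\qquad(t_\ast\leq t\leq t_\ast+x_0).
\end{equation}
Let $\eps:=\delta2^{-n}x_0$ and take the pair of Lemma~\ref{L:pairs}(ii) for $J=(t_\ast,b)$ with $b=t_\ast+\eps$. We take $n$ so large that $v(t_\ast+x_0,t_\ast+x_0)\leq h_0$.

All times below lie in $[t_\ast,t_\ast+x_0]$. Since $F(t)+v(t,t)=\P[Y\wedge Y'\leq t]$ is nondecreasing, the bounds on $A''$ apply wherever we use them. By (\ref{close}),
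\begin{equation}\label{mass}
\Lambda\big(F(s)-F(r)\big)\geq s-r-2\delta(s-t_\ast)\qquad(r<s).
\end{equation}

\emph{Step 1: two a priori bounds.} From (\ref{evol}) with $s=t$ we get
\[
G(t)\geq\tfrac12\lambda\,v(t,t)^2+\E\big[A'(F(t))-Y;\,Y\leq t<Y'\big].
\]
By (\ref{supp}) and convexity, the integrand is a.s.\ nonnegative. Therefore
\begin{equation}\label{vG}
\tfrac12\lambda\,v(t,t)^2\leq G(t).
\end{equation}
If $t\geq b$ lies in the support of $\rho$, the same inequality gives
\[
\int_b^tv(u,t)\,\di u\leq\E[t-Y;\,Y\leq t<Y']\leq G(t).
\]
By (\ref{incr}) and exchangeability,
\[
G(t)\geq\int_b^t\P[Y'\leq u<Y\leq t]\,\di u=\int_b^t\big(v(u,u)-v(u,t)\big)\di u.
\]
Adding the last two bounds, we obtain
\begin{equation}\label{intv}
\int_b^tv(u,u)\,\di u\leq2G(t)\qquad(t\geq b,\ t\in\operatorname{supp}(\rho)).
\end{equation}

\emph{Step 2: the initial discrepancy.} Let $r:=t_\ast+\eps/4$ and $s:=t_\ast+3\eps/4$. By (\ref{mass}), $F(s)-F(r)\geq\eps/(4\Lambda)$. So at least one of $v(s,s)$ and $\P[r<Y\leq s,\,Y'\leq s]$ is at least $\eps/(8\Lambda)$.

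In the first case we apply (\ref{vG}). In the second, we note that $\tau\in(t_\ast,r)$ implies $\tau'>s$, so that $G(s)\geq\eps^2/(32\Lambda)$. In either case $G(b)\geq c\,\eps^2$, where $c>0$ depends only on $\lambda$ and $\Lambda$.

\emph{Step 3: growth.} Put $\gamma(x):=G(t_\ast+x)/x^2$. We claim that
\begin{equation}\label{double}
\gamma(2x)\geq\delta^2\wedge\gamma(x)\qquad(\eps/\delta\leq x\leq x_0/2).
\end{equation}
We may assume that $\gamma(2x)<\delta^2$. For $b\leq u\leq t_\ast+2x$, formula (\ref{vG}) then gives $v(u,u)\leq\sqrt{8/\lambda}\,\delta x$. Hence, by (\ref{close}),
\[
A'\big(F(u)+v(u,u)\big)\leq u+\eta,\qquad\text{where }\eta:=(C-1)\delta x.
\]
Formula (\ref{evol}) with $t=u$ is an equality. Taking increments in $s$ and using the convexity of $A$, we get
\[
\di G(s)\leq(u+\eta-s)\,\P[Y\in\di s,\,Y'>u]
\]
as measures on $(0,u]$. Consequently,
\[
v(u,u)\geq\int_{(t_\ast,u]}\frac{\di G(s)}{u+\eta-s}.
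\]
By (\ref{mass}), the support of $\rho$ contains a point $t\in[t_\ast+\frac32x,\,t_\ast+2x]$. Using (\ref{intv}), Fubini's theorem, and $G(t_\ast)=0$, we find
\[
2G(t_\ast+2x)\geq\int_{(t_\ast,t_\ast+x]}\di G(s)\int_{s\vee b}^t\frac{\di u}{u+\eta-s}
\geq G(t_\ast+x)\log\frac{x/2}{\eps+\eta}.
\]
Since $\eps+\eta\leq C\delta x$, the logarithm is at least $8$. This proves (\ref{double}).

\emph{Step 4: conclusion.} By Step 2, $\gamma(2^{-n}x_0)\geq c\delta^2$. Iterating (\ref{double}), we get $\gamma(x_0)\geq(c\wedge1)\delta^2$ for all large $n$. On the other hand, for $t=t_\ast+x_0$, Lemmas \ref{L:evol} and \ref{L:pairs}(ii) give
\[
G(t)\leq A\big(F(t)+v(t,t)\big)-A\big(F(t)\big)\longrightarrow0\qquad(n\to\infty).
\]
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dense} and Theorem~\ref{T:trees}(i)]
Proposition~\ref{P:dense} gives the first claim of Theorem~\ref{T:dense}. Applied with any $t_\ast\in(1/\bar\kappa,1)$, it also gives Theorem~\ref{T:trees}(i).

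For the second claim of Theorem~\ref{T:dense}, note that (\ref{RDE}) implies $F(t-)+F(t)=t$ for $\rho_\Xi$-a.e.\ $t\leq1$. So the nonatomic part of $\rho_\Xi$ is carried by the set $D$ of continuity points $t$ with $F(t)=t/2$. Its mass is at most the Lebesgue measure of $F(D)=\frac12D$. If this mass is positive, then by Lebesgue's theorem, $F$ is differentiable at some nonisolated point $t_\ast\in(0,1)$ of $D$. The derivative there must be $\frac12$, so the first claim applies.
\end{proof}

\subsection{Lacunary burning times}\label{S:lac}

In this subsection we prove Theorem~\ref{T:series}. Fix $\alpha>0$ such that $p_k\geq\alpha t_k$ for all $k$. The symbols $\lesssim$ and $\asymp$ hide positive constants that depend only on $\alpha$.

Put $F_k:=F(t_k)$. By (\ref{RDE}), $F_k+F_{k+1}=t_k$, which means that
\begin{equation}\label{geom}
2F_k=t_k+p_k,\qquad 2F_{k+1}=t_k-p_k,\qquad t_k-t_{k+1}=p_k+p_{k+1}.
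\end{equation}
For $j\geq k$, the numbers $d_{kj}:=2F_k-t_j$ lie in $[p_k,2t_k]$. It follows that
\begin{equation}\label{Ksize}
K_{kj}=\frac{2p_k(t_k-t_j)}{d_{kj}\,d_{k+1,j}}\asymp\frac{t_k}{t_{k+1}}\quad(j>k),\qquad
\Gamma_{n+1}\asymp\frac{t_n}{t_{n+1}}\,\Gamma_n.
\end{equation}
For the second relation, we used that the first gives $\sum_{k<n}\Gamma_kK_{kj}\asymp\Gamma_n$ for $j\geq n\geq1$.

Let $(Y,Y')$ be a $J$-pair, where either $J=(0,2F_N)$ with $2\leq N<\infty$, or $J=\emptyset$ and $N:=\infty$. In the first case, $t_N<b<t_{N-1}$. For $j\geq k$, set
\begin{gather*}
G_j:=G(t_j),\qquad w_j:=G_j-G_{j+1},\qquad v_{kj}:=v(t_j,t_k),\\
m_{kj}:=v_{kj}-v_{k,j+1}=\P[Y=t_j,\,Y'>t_k],\qquad D_{kj}:=d_{kj}+v_{kj}+v_{k,j+1}.
\end{gather*}
Since $v_{kj}\leq F_k$, we have $D_{kj}\asymp t_k$. For $k\leq N$, we apply (\ref{evol}) with $t=t_k\vee b$ and take increments in $s$. This yields
\begin{equation}\label{mD}
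m_{kj}D_{kj}=w_j,\quad\text{and hence}\quad v_{kj}\asymp G_j/t_k\qquad(k\leq N,\ j\geq k).
\end{equation}
By (\ref{incr}) and exchangeability,
\begin{equation}\label{wk}
w_k=\sum_{j>k}(t_k-t_j)(m_{k+1,j}-m_{kj})\qquad(k<N).
\end{equation}

\begin{lemma}[The nonlinear correction]\label{L:Theta}
For $k<N$ one has $w_k=\sum_{j>k}K_{kj}\Theta_{kj}w_j$, where
\[
1\lesssim\Theta_{kj}\leq1\qquad\text{and}\qquad1-\Theta_{kj}\asymp G_j/t_{k+1}^2.
\]
\end{lemma}

\begin{proof}
Fix $k$, and for $j>k$ put
\[
P_j:=\P[Y>t_j,\,Y'=t_k]=p_k-v_{k+1,j}+v_{kj}.
\]
Then $D_{kj}-D_{k+1,j}=P_j+P_{j+1}$, so (\ref{mD}) gives
\begin{equation}\label{Pj}
P_{j+1}-P_j=m_{k+1,j}-m_{kj}=w_j\,\frac{P_j+P_{j+1}}{D_{kj}D_{k+1,j}}.
\end{equation}
Inserting this into (\ref{wk}), we obtain the stated equation with
\[
\Theta_{kj}=\frac{P_j+P_{j+1}}{2p_k}\cdot\frac{d_{kj}}{D_{kj}}\cdot\frac{d_{k+1,j}}{D_{k+1,j}}.
\]
All three factors lie in $[0,1]$. By (\ref{mD}), their distances from $1$ are, respectively,
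\[
\leq v_{k+1,j}/p_k\lesssim G_j/(t_kt_{k+1}),\qquad\asymp G_j/t_k^2,\qquad\asymp G_j/t_{k+1}^2.
\]
This proves the estimate for $1-\Theta_{kj}$.

The last two factors are bounded away from zero. For the first, we insert $w_j/D_{kj}=m_{kj}$ and $D_{k+1,j}\geq p_{k+1}+m_{kj}$ into (\ref{Pj}), and rearrange to get
\[
P_{j+1}\leq(1+2m_{kj}/p_{k+1})P_j.
\]
Since $P_j\to p_k$ and $\sum_{j>k}m_{kj}\leq F_{k+1}\leq p_{k+1}/\alpha$, we conclude that $P_j\geq e^{-2/\alpha}p_k$.
\end{proof}

The next lemma shows that the terms $r_n:=1/(t_n^2\Gamma_n)$ add like resistances in series. For $n\geq1$, define
\[
M_n:=\sum_{j\geq n}w_j\sum_{k<n}\Gamma_kK_{kj},\qquad\text{so that}\quad M_n\asymp\Gamma_nG_n.
\]

\begin{lemma}[Series law]\label{L:series}
Let $1\leq n<N$. Then $M_n>0$ if and only if $M_{n+1}>0$, and in that case
\[
\frac1{M_n}-\frac1{M_{n+1}}\asymp r_{n+1}.
\]
\end{lemma}

\begin{proof}
By the definition of $\Gamma_n$, Lemma~\ref{L:Theta}, and (\ref{Ksize}),
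\[
M_{n+1}-M_n=\Gamma_n\Big(\sum_{j>n}K_{nj}w_j-w_n\Big)
=\Gamma_n\sum_{j>n}K_{nj}(1-\Theta_{nj})w_j
\asymp\frac{\Gamma_{n+1}}{t_{n+1}^2}\sum_{j>n}w_jG_j.
\]
The last sum lies between $\frac12G_{n+1}^2$ and $G_{n+1}^2$. So $M_{n+1}-M_n\asymp r_{n+1}M_{n+1}^2$, and in particular $M_n\leq M_{n+1}$. The lower bound on $\Theta$ gives
\[
M_n\geq\Gamma_nw_n\gtrsim\Gamma_{n+1}G_{n+1}\asymp M_{n+1}.
\]
Thus $M_n\asymp M_{n+1}$, and the claim follows on dividing by $M_nM_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:series}]
Assume first that $\sum_nr_n=\infty$. Two conditionally independent copies of $Y_\wurz$ form an $\emptyset$-pair. If $M_1>0$, then Lemma~\ref{L:series} gives $\sum_{n\geq2}r_n\lesssim1/M_1$, which is impossible. So $w_j=0$ for all $j\geq1$, and by Lemma~\ref{L:Theta} also for $j=0$. By (\ref{mD}), $v_{kk}=0$ for all $k$. Hence $Y=Y'$ a.s.

Assume next that $\sum_nr_n<\infty$ and that $\Xi$ is endogenous. Take the pair of Lemma~\ref{L:pairs}(ii) for $J=(0,2F_N)$. If $0<\tau<p_N$, then $\tau<t_N<\tau'$. Therefore
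\[
w_N\geq p_N\,\P[Y=t_N,\,Y'\leq t_N].
\]
By (\ref{mD}), we also have $w_N\geq p_N\,\P[Y=t_N,\,Y'>t_N]$. Adding these bounds gives $2w_N\geq p_N^2$, and hence $M_N\gtrsim1/r_N$.

Lemma~\ref{L:series} now yields $1/M_1\lesssim\sum_nr_n$. It follows that $v(t_1,t_1)\asymp M_1/(t_1\Gamma_1)$ stays bounded away from zero as $N\to\infty$. This contradicts Lemma~\ref{L:pairs}(ii).
\end{proof}

\subsection{Converging ratios}

In the next two proofs, we use the decreasing sequence
\begin{equation}\label{cl}
c_l:=\tet(1-\tet^{l+1})-(1-\tet^l)=(1-\tet^2)\tet^l-(1-\tet)\qquad(l\geq0).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{C:ratio}]
Let $\tet=1$. By (\ref{Fk}), the nonnegative numbers $z_k:=2F_k-t_k$ satisfy
\[
z_k=|t_k-t_{k+1}-z_{k+1}|\leq(t_k-t_{k+1})\vee z_{k+1}.
\]
Hence $z_k\leq\sup_{j\geq k}(t_j-t_{j+1})=o(t_k)$, and Theorem~\ref{T:dense} applies with $t_\ast=0$.

Let $\tet<1$. Put $\tet_k:=t_{k+1}/t_k$ and $e_k:=|F_k/t_k-1/(1+\tet)|$. By (\ref{Fk}), $e_k\leq\tet_ke_{k+1}+|\tet_k-\tet|$. Since the $e_k$ are bounded, this forces $e_k\to0$. So $p_k/t_k\to(1-\tet)/(1+\tet)$, and Theorem~\ref{T:series} applies after we discard the finitely many $t_k$ of mass zero.

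The numbers $\hat\Gamma_n:=t_n^2\Gamma_n$ satisfy
\[
\hat\Gamma_n=\sum_{k<n}\hat\Gamma_k\hat K_{kn},\qquad\text{where}\quad
\hat K_{kn}:=K_{kn}\frac{t_n^2}{t_k^2}\lesssim\frac{t_n}{t_k}\leq(1-\alpha)^{n-k}.
\]
By dominated convergence, $\sum_{k<n}\hat K_{kn}$ tends to a limit $R$, which is zero if $\tet=0$. For $\tet>0$, put $\beta:=2/(1+\tet)$. Then
\[
R=\sum_{l\geq1}\tet^{2l}(1-\tet^l)\Big(\frac1{\tet\beta-\tet^l}-\frac1{\beta-\tet^l}\Big)
=\sum_{l\geq0}\frac{c_l\tet^{2l}}{\beta-\tet^l}=1-\frac{g(\tet)}{1+\tet},
\]
where in the last step we used that $c_l=(1-\tet)-(1-\tet^2)(\beta-\tet^l)$.

If $\tet<\tet^\ast$, then $\sum_{k<n}\hat K_{kn}\leq1$ for large $n$. The same holds for $\Xi_{\tet^\ast}$, since in that case these sums are partial sums of the first series for $R=1$. So $\hat\Gamma_n$ is bounded, and $\sum_n1/\hat\Gamma_n$ diverges.

If $\tet>\tet^\ast$, then there are $l_0$ and $q>1$ such that $\hat\Gamma_n\geq q\min_{1\leq l\leq l_0}\hat\Gamma_{n-l}$ for large $n$. So $\hat\Gamma_n$ grows exponentially, and the series converges.
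\end{proof}

\subsection{Scale invariant solutions}

\begin{proof}[Proof of Theorem~\ref{T:scale}]
We use the notation of Subsection~\ref{S:lac} with $J=\emptyset$ and $t_k=\tet^k$. We abbreviate $m_j:=m_{0j}$, $v_j:=v_{0j}$, $d_j:=d_{0j}$, and $D_j:=D_{0j}$.

Scale invariance gives $m_{kj}=\tet^km_{j-k}$, so the sequence $(v_j)$ determines the solution. It also gives $w_j=m_{jj}D_{jj}=\tet^{2j}w_0$. For a nondiagonal solution, $w_0>0$. By (\ref{wk}) and (\ref{cl}), $w_0=\sum_{j\geq0}c_jm_j$. Combining this with (\ref{mD}), we get
\begin{equation}\label{closure}
\sum_{j\geq0}\frac{c_j\tet^{2j}}{D_j}=1,\qquad
d_j+2v_j=\sqrt{(d_j+2v_{j+1})^2+4w_0\tet^{2j}}.
\end{equation}

Consider a second such solution, marked by tildes, and assume that $\lambda:=\tilde w_0/w_0\geq1$. The second formula in (\ref{closure}) shows that $(v_j-\tilde v_j)_+\leq(v_{j+1}-\tilde v_{j+1})_+$. Letting $j\to\infty$, we see that $v\leq\tilde v$. If $\lambda=1$, the two solutions therefore coincide.

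Suppose that $\lambda>1$. Using $\tilde m_j/m_j=\lambda D_j/\tilde D_j$ and $d_j>0$, we obtain successively
\[
\tilde D_j\geq D_j,\qquad\tilde m_j\leq\lambda m_j,\qquad\tilde D_j<\lambda D_j,\qquad\tilde m_j>m_j\qquad(j\geq0).
\]
So $\tilde D_j-D_j$ is positive and decreasing in $j$. Also, by (\ref{geom}),
\[
D_{j+1}-D_j=(p_j-m_j)+(p_{j+1}-m_{j+1})\geq0.
\]
It follows that $q_j:=D_j/\tilde D_j$ is increasing and less than $1$.

Let $l$ be the last index with $c_l\geq0$. Then $c_jq_j\leq c_jq_l$ for all $j$. Applying the first formula in (\ref{closure}) to both solutions, we arrive at
\[
1=\sum_{j\geq0}\frac{c_jq_j\tet^{2j}}{D_j}\leq q_l<1,
\]
which is a contradiction.
\end{proof}

\subsection{Regular trees}

It remains to prove Theorem~\ref{T:trees}(ii). We first check that the RTP of Subsection~\ref{S:GW} records percolation times.

\begin{lemma}[Percolation times]\label{L:perc}
Almost surely, for all $t\leq1$, one has $Y_\ibf\leq t$ if and only if there is an infinite upward path from $\ibf$ whose later points $\jbf$ all satisfy $\tau_\jbf\leq t$ and $\tau_\jbf<Y_\jbf$.
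\end{lemma}

\begin{proof}
If $Y_\ibf\leq t$, we follow children that attain the minimum in (\ref{recGW}). Conversely, $Y$ is nondecreasing along any such path. So it suffices to show that for each rational $t\in(0,1]$, a.s.\ no infinite path satisfies $\tau_\jbf\leq t<Y_\jbf$ throughout.

Given $Y_\ibf>t$, the descendants of $\ibf$ that are reached through such points form a Galton--Watson tree. Its offspring number is at least two with positive probability, and has mean
\[
t\,\phi'\big(1-A(F(t))\big)=t/A'(F(t))\leq1.
\]
This tree is therefore a.s.\ finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:trees}(ii)]
Take $\phi(s)=s^{n-1}$. As in \cite{Ald00}, Kolmogorov's extension theorem provides an invariant family $(Y_{xy})$, indexed by the oriented edges, with the following properties. First,
\[
Y_{xy}=\min_{z\sim y,\ z\neq x}X_{yz},\qquad\text{where }X_{yz}:=\Phi[\tau_{yz}](Y_{yz}).
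\]
Second, the variables beyond each oriented edge form a copy of the RTP that is independent of the remaining activation times. Put
\[
\F:=\big\{\{x,y\}:Y_{xy}\wedge Y_{yx}\leq\tau_{xy}\big\},\qquad B_x:=\min_{y\sim x}X_{xy},
\]
and note that $B_x=Y_{yx}\wedge X_{xy}$ for each $y\sim x$.

We claim that $x$ lies in an infinite cluster of $\{e\notin\F:\tau_e\leq t\}$ if and only if $B_x\leq t$. The ``only if'' part follows from Lemma~\ref{L:perc}. Conversely, let $B_x=X_{xy}\leq t$. Then $\tau_{xy}<Y_{xy}=B_x\leq Y_{yx}$, so $\{x,y\}\notin\F$. Moreover $B_y=Y_{xy}=B_x$, and this minimum is attained at a neighbour $z\neq x$ of $y$. Repeating the argument, we get an infinite path.

Now let $e=\{x,y\}$. If $Y_{yx}\leq\tau_e$, then $e\in\F$ and $B_x\leq\tau_e$. By the claim, $x$ then lies in an infinite cluster at time $\tau_e$, and this cluster does not use $e$. Conversely, if $x$ lies in such a cluster, then $Y_{yx}\leq\tau_e$ by Lemma~\ref{L:perc}. So $\F$ obeys the stated freezing rule.

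Suppose that $\F$ is a measurable function of $\tau$. By the claim, so is $B_y$. Let $t<1$. On the event $\{\tau_{xy}>t\}$, the inequalities $B_y\leq t$ and $Y_{xy}\leq t$ are equivalent, so $\P[Y_{xy}\leq t\mid\tau]\in\{0,1\}$ there. This conditional probability depends only on the activation times beyond $y$, and is thus independent of $\tau_{xy}$. Hence it lies in $\{0,1\}$ a.s. As $\rho(\{1\})=0$, the RTP is endogenous, contrary to part (i).
\end{proof}

\section{Almost sure uniqueness}\label{S:as}

\subsection{Main lemmas}

Throughout this section, $\Xi$ is a null sequence and $\delta_k:=t_k-t_{k+1}$. We discard a null set of $\Omega$, so that no $\tau_\ibf$ lies in $\Xi$, all $Z_\ibf:=Y_\ibf[\emptyset]$ are positive, and every ray contains infinitely many internal points. The last property holds because clusters of branching points are critical Galton--Watson trees. We omit the subscript $\wurz$ where no confusion can arise.

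The map $\A\mapsto Y[\A]$ is increasing and $L\mapsto\F[L]$ is decreasing. At branching points, $Y_\ibf[\A]=Y_{\ibf1}[\A]\wedge Y_{\ibf2}[\A]$. At internal points,
\begin{equation}\label{YA}
Y_\ibf[\A]=\infty\quad(\ibf\in\A),\qquad
Y_\ibf[\A]=\inf\{t\in\Xi:t\geq\tau_\ibf\vee Y_{\ibf1}[\A]\}\quad(\ibf\notin\A).
\end{equation}

\begin{lemma}[Removing a freezing time]\label{L:remove}
For a.e.\ $\Omega$, equation (\ref{froz}) has the same number of solutions for $\Xi$ as for $\Xi\setminus\{t_0\}$.
\end{lemma}

\begin{proof}
We form $Y[\,\cdot\,]$ using $\Xi$. Adding or removing points with $\tau_\ibf>t_0$ does not affect $Y[\A]$. To a solution $\F$ for $\Xi$, assign
\[
\F':=\{\ibf\in\I:Y_{\ibf1}[\F]\leq\tau_\ibf\wedge t_1\}.
\]
To a solution $\F'$ for $\Xi\setminus\{t_0\}$, assign $\F:=\F[Y[\F']]$. In both cases, $\F$ and $\F'$ differ only in points with $\tau_\ibf>t_0$, so $Y[\F]=Y[\F']$. It follows that the two maps send solutions to solutions and are inverse to each other.
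\end{proof}

\begin{definition}[Regular families]
Let $L_\ibf=\ell(\Omega_\ibf)$, where $\ell$ is universally measurable with values in $\Xi\cup\{\infty\}$, and put $U:=Y[\F[L]]$. We call $L$ \emph{regular} if
\begin{enumerate}
\item $L_\ibf=L_{\ibf1}\wedge L_{\ibf2}$ at branching points, and $L_\ibf=L_{\ibf1}$ for $\ibf\in\I\setminus\F[L]$,
\item $Z\leq L\leq U$.
\end{enumerate}
We then write $a_k:=\P[L\leq t_k]$, so that $a_k\leq t_k$.
\end{definition}

By (i), a regular family $L$ is nondecreasing along each ray that avoids $\F[L]$.

\begin{lemma}[Forced burning]\label{L:GW}
If $L$ is regular, then $\P[L\geq t_n,\,U\leq t_n]=(t_n-2a_{n+1})_+$.
\end{lemma}

\begin{proof}
Condition on $L_\wurz\geq t_n$ and explore the tree from the root. From a branching point, go to both offspring. From an internal point $\ibf$, go to $\ibf1$ if $\tau_\ibf<t_n\leq L_{\ibf1}$, and stop otherwise. All explored points have $L\geq t_n$. Since $L$ is nondecreasing along rays that avoid $\F[L]$, the exploration is infinite if and only if $U_\wurz\leq t_n$.

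Write $a:=a_{n+1}$. By property (i), the explored points form a Galton--Watson tree with two offspring with probability $(1-a)/2$, one with probability $t_n/2$, and none otherwise. Its survival probability $\pi$ is the largest root of
\[
2\pi=(1-a)(2\pi-\pi^2)+t_n\pi.
\]
Hence $(1-a)\pi=(t_n-2a)_+$.
\end{proof}

In the rest of this subsection, we assume that $t_{k+1}\leq t_k/2$ for all $k$. By (\ref{Fk}),
\[
t_k=F_k+F_{k+1},\qquad\delta_k=F_k-F_{k+2},\qquad p_k:=F_k-F_{k+1}=t_k-2F_{k+1}>0.
\]
In particular, by telescoping,
\begin{equation}\label{tele}
\sum_{j\geq n}\delta_jF_{j+1}=F_nF_{n+1}.
\end{equation}

\begin{lemma}[Lower bound]\label{L:low}
Let $L$ be regular and $u\in[0,1]$. If $a_k\leq t_k-uF_{k+1}$ for all $k$, then
\[
\P[U\leq t_n]\geq\sqrt u\,F_n\qquad(n\geq0).
\]
\end{lemma}

\begin{proof}
We may assume that $u>0$. Fix $n$, and for $k\geq n$ put $x_k:=\P[L\geq t_k,\,U\leq t_n]$.

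Given $\kappa_\wurz=2$, this event has probability $2(1-a_{k+1})x_k-x_k^2$. Given $\kappa_\wurz=1$, it requires $\tau_\wurz<L_1$, in which case $(L_\wurz,U_\wurz)=(L_1,U_1)$ by (\ref{YA}). Its conditional probability is therefore
\[
\E[L;\,L\geq t_k,\,U\leq t_n]=t_kx_k+\sum_{j=n}^{k-1}\delta_jx_j.
\]
Averaging over $\kappa_\wurz$, we get
\begin{equation}\label{xk}
x_k^2=(t_k-2a_{k+1})x_k+\sum_{j=n}^{k-1}\delta_jx_j.
\end{equation}
By (\ref{RDE}), the numbers $y_k:=F_n-F_{k+1}$ satisfy
\[
y_k^2+2F_{k+1}y_k=\int_{[t_k,t_n]}s\,\rho_\Xi(\di s),
\qquad\text{that is,}\qquad
y_k^2=p_ky_k+\sum_{j=n}^{k-1}\delta_jy_j.
\]
Since $t_k-2t_{k+1}\geq0$, our assumption gives
\[
t_k-2a_{k+1}\geq(t_k-2t_{k+1})+2uF_{k+2}\geq u(t_k-2t_{k+1}+2F_{k+2})=up_k.
\]

We show by induction that $x_k\geq uy_k$. For $k=n$, this follows from Lemma~\ref{L:GW}. For $k>n$, put $S:=\sum_{j=n}^{k-1}\delta_jy_j>0$. By (\ref{xk}), $x_k$ is at least the positive root of $x^2-up_kx-uS$. At $x=uy_k$ this polynomial equals $(u^2-u)S\leq0$, so $x_k\geq uy_k$.

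Letting $k\to\infty$ in the equations for $x_k$ and $y_k$, we conclude that
\[
\P[U\leq t_n]^2=\sum_{j\geq n}\delta_jx_j\geq u\sum_{j\geq n}\delta_jy_j=uF_n^2.\qedhere
\]
\end{proof}

The lower bound will be combined with an upper bound through the following elementary fact:
\begin{equation}\label{cubic}
u\in[0,1],\quad w>0,\quad\sqrt u\leq w\leq\tfrac12u(3-u)\qquad\text{imply}\qquad u=w=1.
\end{equation}
Indeed, $r:=\sqrt u$ is positive and satisfies $2\leq3r-r^3$, which is the same as $(r-1)^2(r+2)\leq0$.

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem~\ref{T:as}(i)]
By Lemma~\ref{L:remove}, we may assume that $\bar\tet:=\sup_kt_{k+1}/t_k<\frac12$.

Let $\Si_\ibf$ be the set of values of the burning time of $\ibf$, over all solutions of (\ref{froz}) on the subtree rooted at $\ibf$. This set is a.s.\ nonempty, and it is finite since its elements are at least $Z_\ibf$. The events $\{y\in\Si_\ibf\}$ are projections of Borel sets, and hence universally measurable. Any two solutions on the subtrees at $\ibf1$ and $\ibf2$ combine into a solution on the subtree at $\ibf$. So $\Si_\ibf$ is exactly the image of $\Si_{\ibf1}\times\Si_{\ibf2}$ under the recursion (\ref{rec}).

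Put $L_\ibf:=\min\Si_\ibf$ and $V_\ibf:=\max\Si_\ibf$. Every solution is contained in $\F[L]$, so $Z\leq L\leq V\leq U$. It follows that $L$ is regular. With $b_n:=\P[V\leq t_n]$, we have $b_n\leq F_n\leq a_n\leq t_n$. We can therefore define numbers in $[0,1]$ by
\begin{equation}\label{uw}
u_n:=\frac{t_n-a_n}{F_{n+1}},\qquad u:=\inf_nu_n,\qquad w:=\inf_n\frac{b_n}{F_n}.
\end{equation}
Lemmas \ref{L:GW} and \ref{L:low} give $w\geq1-2\bar\tet>0$ and $w\geq\sqrt u$.

For the upper bound on $w$, fix $n$ and put $q_j:=\P[\Si\cap[t_j,t_n]\neq\emptyset]$ for $j\geq n$. If $\kappa_\wurz=1$, then $L_\wurz\leq t_n$ if and only if $\Si_1$ meets $(\tau_\wurz,t_n]$. Conditioning on the mark of the root, we thus find
\[
2a_n=\sum_{j\geq n}\delta_jq_j+2a_n-a_n^2.
\]
If $\kappa_\wurz=2$, then $t_n\in\Si_\wurz$ if and only if one offspring has $t_n\in\Si$ and the other has $V\geq t_n$. Hence
\[
2q_n=t_nq_n+2q_n(1-b_{n+1})-q_n^2,
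\]
which implies $q_n\leq t_n-2b_{n+1}$. For $j>n$, we use the bound
\[
q_j\leq\P[L\leq t_n,\,V\geq t_j]=a_n-b_{j+1}.
\]
Together with (\ref{tele}), these estimates yield
\[
a_n^2\leq\delta_n(t_n-2wF_{n+1})+t_{n+1}a_n-wF_{n+1}F_{n+2}.
\]
This can be rearranged as
\[
wF_{n+1}(2\delta_n+F_{n+2})\leq(t_n-a_n)(a_n+\delta_n)
=u_nF_{n+1}\big(2\delta_n+F_{n+2}+(1-u_n)F_{n+1}\big).
\]
Since $F_{n+1}\leq t_{n+1}\leq\delta_n$, it follows that $w\leq\frac12u_n(3-u_n)$ for every $n$.

By (\ref{cubic}), $u=w=1$, which means that $a_n=b_n$ for all $n$. So a.s.\ $L_\ibf=V_\ibf$ for all $\ibf$, and every solution equals $\F[L]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:iter}]
Put $Y^k:=Y[\F_{k-1}]$. By monotonicity, for any solution $\F$,
\[
Z=Y^1\leq Y^3\leq\cdots\leq Y[\F]\leq\cdots\leq Y^4\leq Y^2.
\]
Since $\F_{2l-2}\subset\F_{2l-1}$, formula (\ref{YA}) shows that $Y^{2l-1}$ is regular, with $U=Y^{2l}$. Define $u^{(l)}$ and $w^{(l)}$ as in (\ref{uw}), with $(L,V)$ replaced by $(Y^{2l-1},Y^{2l})$. Both sequences are nondecreasing in $l$. Lemmas \ref{L:GW} and \ref{L:low} give $w^{(l)}\geq(1-2\tet)\vee\sqrt{u^{(l)}}$.

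Now let $a_n:=\P[Y^{2l+1}\leq t_n]=t_n-u_nF_{n+1}$ and $b_n:=\P[Y^{2l}\leq t_n]$. If $\kappa_\wurz=1$, then $Y^{2l+1}_\wurz\leq t_n$ if and only if $Y^{2l+1}_1\leq t_n$ and $\tau_\wurz<t_n\wedge Y^{2l}_1$. Conditioning on the mark of the root and using (\ref{tele}), we get
\[
a_n^2=\sum_{j\geq n}\delta_j(a_n-b_{j+1})\leq t_na_n-w^{(l)}F_nF_{n+1}.
\]
As $F_{n+1}=\tet F_n$, this gives
\[
w^{(l)}\leq u_na_n/F_n=u_n\big(1+\tet(1-u_n)\big)\leq\tfrac12u_n(3-u_n).
\]
Thus $w^{(l)}\leq\frac12u^{(l+1)}(3-u^{(l+1)})$, and by (\ref{cubic}) both sequences tend to $1$. Consequently,
\[
\P[Y^{2l-1}\neq Y^{2l}]\leq\big(2-u^{(l)}-w^{(l)}\big)\sum_nt_n\longrightarrow0.
\]
So $\P[\ibf\in\F_{2l-1}\setminus\F_{2l}]\to0$ for each $\ibf$, which proves the claim.
\end{proof}

\subsection{Nonuniqueness}

\begin{proof}[Proof of Theorem~\ref{T:as}(ii)]
By Lemma~\ref{L:remove}, we may assume that $t_{k+1}\geq t_k/2$ for all $k$. We start with two observations.

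First, a.s.\ there is no ray in $\T^{t_0}\setminus\F[Z]$. To see this, note that $Z$ is regular with $a_k=t_k$. So by Lemma~\ref{L:GW}, a.s.\ no point has $Z_\ibf\geq t_n\geq U_\ibf$ for any $n$. Along a ray in $\T^{t_0}\setminus\F[Z]$, the values of $Z$ would be nondecreasing and at most $t_0$, and hence eventually equal to some $t_n$. From then on, the ray would lie in $\T^{t_n}\setminus\F[Z]$, producing such a point.

Second, for $t\in\Xi$ with $t\geq Z_\ibf$, consider the leftmost ray from $\ibf$ in $\T^t$. It is determined by $\I$ and $\T^t$. Given these sets, the activation times of its infinitely many internal points are i.i.d.\ uniform on $[0,t]$. So a.s.\ it is not contained in $\T^s$ for any $s<t$.

We now choose any $y_\wurz\in\{t\in\Xi:t\geq Z_\wurz\}\cup\{\infty\}$ and pass labels $y_\ibf$ from parents to offspring by the following rules.
\begin{itemize}
\item If $y_\ibf=t<\infty$, then the next point on the leftmost ray from $\ibf$ in $\T^t$ gets the label $t$.
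\item If $y_\ibf=\infty$ and $\ibf\in\F[Z]$, then $\ibf1$ gets the label $Z_{\ibf1}$.
\item All other offspring get the label $\infty$.
\end{itemize}
Put $\F:=\{\ibf\in\F[Z]:y_\ibf=\infty\}$. Checking the three rules, we see that $\F=\F[y]$.

Suppose that a ray in $\T^{t_0}\setminus\F$ contains a point with label $\infty$. Then all its later points have label $\infty$ and lie outside $\F[Z]$, which contradicts the first observation. So no such ray starts from a point with label $\infty$, and from a point with label $t<\infty$, the only such ray is the leftmost ray in $\T^t$. By the second observation, $Y[\F]=y$. Hence $\F$ solves (\ref{froz}), and its burning time at the root is $y_\wurz$.

With probability $t_0>0$, there are at least two choices for $y_\wurz$. Since $\T$ contains infinitely many disjoint subtrees, a.s.\ one of them carries two different solutions. Combining each of these with solutions on the finitely many subtrees that branch off the path to the root, we obtain two different solutions on $\T$.
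\end{proof}

\begin{thebibliography}{RSS22}

\bibitem[AB05]{AB05}
D.J.~Aldous and A.~Bandyopadhyay.
A survey of max-type recursive distributional equations.
\emph{Ann.\ Appl.\ Probab.}~15 (2005), 1047--1110.

\bibitem[Ald00]{Ald00}
D.J.~Aldous.
The percolation process on a tree where infinite clusters are frozen.
\emph{Math.\ Proc.\ Cambridge Philos.\ Soc.}~128 (2000), 465--477.

\bibitem[JPS20]{JPS20}
T.~Johnson, M.~Podder, and F.~Skerman.
Random tree recursions: which fixed points correspond to tangible sets of trees?
\emph{Random Structures Algorithms}~56 (2020). arXiv:1808.03019.

\bibitem[MSS18]{MSS18}
T.~Mach, A.~Sturm, and J.M.~Swart.
A new characterization of endogeny.
\emph{Math.\ Phys.\ Anal.\ Geom.}~21 (2018), no.~30.

\bibitem[PP10]{PP10}
R.~Pemantle and Y.~Peres.
The critical Ising model on trees, concave recursions and nonlinear capacity.
\emph{Ann.\ Probab.}~38 (2010), 184--206.

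\bibitem[RSS22]{RSS22}
B.~R\'ath, J.M.~Swart, and M.~Sz\H oke.
A phase transition between endogeny and nonendogeny.
\emph{Electron.\ J.\ Probab.}~27 (2022). Statement numbers refer to arXiv:2103.14408.

\bibitem[RST19]{RST19}
B.~R\'ath, J.M.~Swart, and T.~Terpai.
Frozen percolation on the binary tree is nonendogenous.
\emph{Ann.\ Probab.}~49 (2021), 2272--2316.

\bibitem[War05]{War05}
J.~Warren.
Dynamics and endogeny for recursive processes on trees.
arXiv:math/0506038 (2005).

\end{thebibliography}
\end{document}
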